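# Closed formulas for crystal isomorphisms in Fock spaces, wall-crossing and the Mullineux involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber computed the canonical isomorphism from a component of a Fock space crystal to a FLOTW crystal by an iterative algorithm. We give a closed formula for this map, an affine analogue of Greene's theorem, and a closed formula for its inverse. Together they give every isomorphism between components of Fock space crystals. We also give a formula for compositions of wall-crossing bijections. As consequences we obtain a closed formula for the Mullineux involution, a non-recursive test for Uglov and Kleshchev multipartitions, and a reduction of affine crystal equivalence to ordinary Knuth relations.

## 1. Introduction

### 1.1 Setting

Fix $e\ge2$ and $l\ge1$. Write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

In a partition $\nu$ of *charge* $s\in\mathbb Z$, the box $B=(a,b)$ has *content* $\operatorname{ct}B=s+b-a$. Its *residue* is its content modulo $e$, and its *arm* is $\nu_a-b$. Let $|\nu|_y$ be the number of boxes of content $y$. Put $d_y(\nu)=1$ if $\nu$ has a removable box of content $y$, $d_y(\nu)=-1$ if it has an addable one, and $d_y(\nu)=0$ otherwise. The *holes* of $\nu$ are the integers $h_k(\nu)=s+k-\nu^{\mathsf t}_k$ for $k\ge1$, where $\nu^{\mathsf t}$ is the conjugate partition. The other integers are *beads*.

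Let $\lambda=(\lambda^1,\dots,\lambda^l)$ be a multipartition with charge $(s_1,\dots,s_l)$. We always extend it to all $j\in\mathbb Z$ by
$$\lambda^{j+l}=\lambda^j,\qquad s_{j+l}=s_j+e,$$
and call $\lambda^j$, with charge $s_j$, *layer* $j$. Let $\chi_j$ be the indicator function of its holes.

The crystal is that of [JMMO, G1]. List the addable ($A$) and removable ($R$) boxes of residue $i$ in $\lambda^1,\dots,\lambda^l$ by increasing content, breaking ties by decreasing component. Cancel factors $RA$ repeatedly. Then $\varepsilon_i(\lambda)$ is the number of surviving letters $R$, and $\tilde f_i$ adds the box of the rightmost surviving $A$.

We use the following standard facts [JMMO, FLOTW; G1, §2.3]. Each component is generated by a unique highest weight vertex. It is isomorphic to the component of $\emptyset$ for a unique charge $r$ with $0\le r_1\le\dots\le r_l<e$. The vertices of the latter are the *FLOTW multipartitions* $\mu$, defined by two conditions:

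* **(F1)** $\mu^j_a\ge\mu^{j+1}_{a+r_{j+1}-r_j}$ for all $j\in\mathbb Z$ and $a\ge1$.
* **(F2)** For each $k\ge1$, the last boxes of the rows of length $k$ do not cover all residues.

This isomorphism is the *canonical isomorphism* $\Phi:\lambda\mapsto(\mu,r)$. Note that $|\mu|\le|\lambda|$. Two charged multipartitions are *equivalent* if they have the same image under $\Phi$.

### 1.2 Previous results

The main theorem of Gerber [G1] computes $\Phi$ as follows. One alternates Schensted insertion and cyclage until the multipartition is cylindric, and then deletes pseudoperiods one at a time. The number of rounds is unbounded even for fixed $|\lambda|$. The inverse is computed by replaying recorded data. Later work explained these steps through level-rank duality and three commuting crystals [G2, G3, GL, GN], but the resulting procedures are still iterative.

Jacon and Lecouvey described the isomorphisms between components of $\emptyset$ as products of combinatorial $R$-matrices [JL1]. They identified single $R$-matrices with Losev's wall-crossing bijections [JL2, Lo]. Gerber and Norton [GN, Introduction] note that "there is no known closed formula for an arbitrary composition of wall-crossings".

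Uglov and Kleshchev multipartitions can be recognised by transport along $R$-matrices [JL1] or recursively [J]. There are direct criteria for Kleshchev multipartitions when $l=2$ [AKT] and, more recently, when $e=2$ [A+]. The paper [A+] also gives direct isomorphisms for $e=2$, and leaves larger $e$ open. The algorithms for the Mullineux involution surveyed in [JL3] are all recursive.

For $e=\infty$, formulas of the kind we seek are classical: Greene's theorem [Gr], tropical RSK and its inverse [NY], and the multisegment duality formula [KZ]. To my knowledge, the formulas below are new for finite $e$.

### 1.3 Results

Define the *signature functions*
$$\sigma_y(t)=\sigma^\lambda_y(t)=\sum_{j\le t}d_y(\lambda^j)\qquad(y,t\in\mathbb Z).$$
Each vanishes for $t\ll0$ and equals a constant $\sigma_y(\infty)$ for $t\gg0$. Put
$$\Gamma_{k,L}(y)=\max_\pi\ \sum_{a=1}^k\sum_{b=1}^L\sigma_{y+a-b}(\pi_{ab}),$$
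where $\pi$ runs over the $k\times L$ integer matrices with weakly decreasing rows and columns.

**Theorem 1 (formula for $\Phi$).** *Let $\lambda$ be any charged multipartition, $n=|\lambda|$ and $\Phi(\lambda)=(\mu,r)$. For $k\geq0$ and $L\ge|\mu|$, in particular for $L=n$,*
$$\Gamma_{k,L}(y)=\#\{\text{boxes of }\mu\text{ with residue }y\text{ and arm}<k\}.\tag{1}$$
*These numbers give $(\mu,r)$ explicitly. Put $N(y)=\Gamma_{n,n}(y)$, and let $\eta_k(y)$ be the number of rows of $\mu$ of length at least $k$ whose first box has residue $y$. Then*
$$\#\{1\le c\le l:r_c\equiv y\}=2N(y)-N(y-1)-N(y+1)-\sigma_y(\infty),\tag{2}$$
$$\eta_k(y)=N(y)-N(y-1)-\Gamma_{k-1,n}(y)+\Gamma_{k,n}(y-1),\tag{3}$$
$$\mu^c_a=\#\bigl\{k\ge1:\ \eta_k(r_c-a+1)\ge\#\{j\in\mathbb Z: j\le c,\ r_j>r_c-a\}\bigr\}.\tag{4}$$

The bound $L\ge|\mu|$ is sharp: take $l=1$, $\lambda=(1^n)$ of charge $0$, $e>n$, $k=1$ and $y=0$.

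**Theorem 2 (formula for $\Phi^{-1}$).** *Let $u$ be any highest weight vertex, with $\Phi(u)=(\emptyset,r)$. Let $\mu$ be FLOTW of charge $r$, with $\eta_k$ as above. For $x,j\in\mathbb Z$ put*
$$E_x(j)=\max_{\nu,T,\tau}\ \sum_{B\in\nu}\Bigl(\eta_{T(B)}(\operatorname{ct}B)-\eta_{T(B)}(\operatorname{ct}B+1)+\sigma^u_{\operatorname{ct}B}(\tau(B))\Bigr).$$
*Here $\nu$ is a partition of charge $x$, $T$ is a semistandard tableau of shape $\nu$, and $\tau$ is a filling of $\nu$ by integers $\ge j$ with weakly increasing rows and columns. Then the vertex $\lambda$ in the component of $u$ with $\Phi(\lambda)=(\mu,r)$ is given by*
$$|\lambda^c|_x=|u^c|_x+E_x(c-1)-E_x(c).$$
*It suffices to take $\nu$ inside the $|\mu|\times|\mu|$ square and the entries of $T$ at most $|\mu|$.*

Every isomorphism between two components is $\Phi$ followed by such an inverse.

For the third theorem let $l\ge2$. The *$R$-matrix* on layers $y,y+1$ is defined as follows. Scan $\mathbb Z$ from left to right. Write "(" where only layer $y$ has a hole, and ")" where only layer $y+1$ has one. The unmatched brackets form a word $)^\alpha(^\gamma$. Move holes between the two layers so that it becomes $)^\gamma(^\alpha$. This exchanges $s_y$ and $s_{y+1}$.

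Let $R_c$ perform this move for all $y\equiv c\pmod l$. Up to cyclic relabelling of components and conventions, the maps $R_c$ are the wall-crossing bijections for fixed $e$ [JL2].

Call a sequence of maps $R_c$ *descending* if $s_c>s_{c+1}$ whenever $R_c$ is applied, and *ascending* if $s_c<s_{c+1}$ whenever it is applied. Set
$$\beta_j(m,x)=m(s_j-s_{j+1})+\sum_{v\le x}\bigl(\chi_{j+1}(v)-\chi_j(v)\bigr)\qquad((m,x)\in\mathbb Z^2).$$

**Theorem 3 (wall-crossing).** *Let $\lambda$ be any charged multipartition. Suppose a descending sequence takes $\lambda$ to $\tilde\lambda$, and its transpositions carry position $i$ to position $w(i)$. Let $\nu_j$ be the partition of charge $j$ with hole set $\{i:w(i)>j\}$. Order $\mathbb Z^2$ lexicographically and put*
$$Z_j(x)=\max_\pi\sum_{B\in\nu_j}\beta_{\operatorname{ct}B}(\pi(B)),$$
*where $\pi$ runs over the fillings of $\nu_j$ by elements $\le(0,x)$ with weakly decreasing rows and columns. Then the holes of $\tilde\lambda$ are given by*
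$$\tilde\chi_j(x)=\chi_j(x)+Z_j(x)-Z_j(x-1)-Z_{j-1}(x)+Z_{j-1}(x-1).$$
*Entries $(m,v)$ with $|m|\le|\nu_j|$ suffice. For ascending sequences the same holds with the order on $\mathbb Z^2$ reversed. Every composition of the $R_c$ equals a descending one followed by an ascending one.*

So an arbitrary composition needs at most two applications of the formula, however many walls are crossed. We do not obtain a single maximum in the mixed case.

**Corollary 4.** *The depth of $\lambda$ in the crystal is $\sum_{y=0}^{e-1}\Gamma_{n,n}(y)$, where $n=|\lambda|$. In particular, $\lambda$ is Uglov (lies in the component of $\emptyset$) if and only if this sum equals $n$.*

Kleshchev multipartitions are, up to conventions, the case of widely separated charges.

**Corollary 5 (Mullineux involution).** *Let $\lambda$ be an $e$-regular partition of $n$, with charge $0$ and Mullineux image $\mathsf M\lambda$. Put $S(v)=\sum_{q\ge0}d_{v+qe}(\lambda)$. Then the number of boxes in the first $k$ columns of $\mathsf M\lambda$ is*
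$$\sum_{i=0}^{e-1}\ \max_\theta\ \sum_{a=1}^k\sum_{b=1}^n S(i+b-a+e\theta_{ab}),$$
*where $\theta$ runs over the $k\times n$ integer matrices with weakly increasing rows and columns.*

Let $W\subset\mathbb Z$ be a finite interval. Choose a finite interval $J$ of layers outside which each $\chi_j$ is constant on $W$. The *$W$-word* of $\lambda$ lists the holes in $W$, layer by layer for increasing $j\in J$, each layer in decreasing order. Let $\Omega$ be the word listing all of $W$ in decreasing order.

**Corollary 6 (Knuth relations).** *Let $n\ge1$ and $|W|\ge2n+e$. Two charged multipartitions of size at most $n$ are equivalent if and only if their $W$-words are related by ordinary Knuth relations and by inserting or deleting factors $\Omega$.*

This gives one answer to the question in [G1, §5.4] about Knuth relations in the affine case. The moves act on a finite word, and are not individually affine crystal isomorphisms.

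**Example.** Let $e=l=2$ and $\lambda=(\emptyset,(3,1))$ with charge $(0,0)$. For $t=-1,\dots,4$,
$$\sigma_0(t)=0,1,0,-1,-1,-2,\qquad\sigma_1(t)=0,-1,-1,-1,-1,0.$$
Both functions are constant on either side of this range, and $\sigma_{y+2}(t+2)=\sigma_y(t)$. We get $\Gamma_{k,4}(0)=1$ for $k\ge1$, $\Gamma_{1,4}(1)=1$, and $\Gamma_{k,4}(1)=2$ for $k\ge2$. The value $2$ is attained at $\pi_{11}=4$, $\pi_{12}=0$, $\pi_{21}=2$, with all other entries very negative. Formulas (2)–(4) give $r=(1,1)$ and $\mu=((2),(1))$. Indeed $\lambda=\tilde f_0\tilde f_1^2(\emptyset,(1))$ and $\mu=\tilde f_0\tilde f_1^2\emptyset$.

**Sources of ideas.** The periodic array of layers comes from level-rank duality [G3]. The operator $A_{y,\varepsilon}$ below is a form of the Anderson–Mirković rule [Ka], whose periodic version for $B(\infty)$ appears in [NSS, Mu]. The tableau maxima of §5 are modelled on the tropical minors of [BFZ]. Lemma 11 is a minuscule case of the formula for iterated Pitman transforms in [BBO]; for the periodic Pitman transform see [E+]. We prove everything we need about these tools.

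## 2. Preliminaries

Let $\nu$ have charge $s$ and hole indicator $\chi$. Then
$$\text{column }k\text{ of }\nu\text{ has exactly the contents }h_k(\nu),\dots,s+k-1.\tag{5}$$
Row $a$ corresponds to the bead $s+\nu_a-a+1$, which has $\nu_a$ holes to its left.

Put $C(y,v)=2[y=v]-[|y-v|=1]$. Adding a box of content $y$ moves a hole from $y+1$ to $y$. Hence
$$d_y(\nu)=\chi(y)-\chi(y+1)=-[y=s]+\sum_{B\in\nu}C(y,\operatorname{ct}B).\tag{6}$$

A *stack* is a sequence of layers obtained from those of a charged multipartition by adding finitely many boxes. Fix a stack and $y\in\mathbb Z$, and let $\varepsilon=\max_t\sigma_y(t)$. Suppose $\sigma_y$ has a largest maximiser $t^*$. Then layer $t^*+1$ has an addable box of content $y$, and we let $f_y$ add it. Primes will denote quantities after such a change. By (6),
$$\sigma'_v(t)=\sigma_v(t)+C(v,y)[t>t^*],\qquad \max\sigma'_y=\sigma'_y(t^*+1)=\varepsilon+1.\tag{7}$$

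In a multipartition, a box of content $y+qe$ in component $c$ appears with content $y$ in layer $c-ql$. So for any $y\equiv i$, the word defining $\tilde f_i$ lists the addable and removable boxes of content $y$ by decreasing layer. Thus $\varepsilon_i(\lambda)=\max\sigma_y$.

A letter $A$ in layer $j$ survives exactly when $\sigma_y(t)<\sigma_y(j-1)$ for all $t\ge j$. The lowest such layer is $t^*+1$. Therefore $\tilde f_i$ acts by applying $f_y$ for every $y\equiv i$. Since $e\ge2$, (7) shows that these operations do not interfere with each other.

Let $F$ be a function from charged partitions to $\mathbb Z\cup\{-\infty\}$. Define
$$(A_{y,\varepsilon}F)(\nu)=d_y(\nu)+\max\bigl(F(\nu),\,F(\nu^+)+1-\varepsilon\bigr).$$
Here $\nu^+$ is $\nu$ with a box of content $y$ added, and the second term is omitted if no such box is addable. The operators with $y\equiv i$ commute, and their product is
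$$(\mathcal A_{i,\varepsilon}F)(\nu)=\sum_{y\equiv i}d_y(\nu)+\max_X\bigl(F(\nu\cup X)+(1-\varepsilon)|X|\bigr),\tag{8}$$
where $X$ runs over the sets of addable boxes of residue $i$.

To prove an identity $F'=A_{y,\varepsilon}F$, it is enough to check the following for all $\nu$:

* **(a)** $F'(\nu)\ge F(\nu)+d_y(\nu)$;
* **(b)** $F'(\nu)\le F(\nu)+d_y(\nu)$, or else $\nu^+$ exists and $F'(\nu)\le F(\nu^+)-\varepsilon$;
* **(c)** $F'(\nu)\ge F'(\nu^+)-\varepsilon-1$ whenever $\nu^+$ exists.

Indeed, (c) together with (a) for $\nu^+$ gives the remaining inequality $F'(\nu)\ge F(\nu^+)-\varepsilon$.

## 3. A transformation rule

Fix $j\in\mathbb Z\cup\{-\infty\}$. For a stack $\lambda$ and a partition $\nu$ of charge $x$, put
$$\Theta^\lambda_j(\nu)=\max_\tau V(\tau),\qquad V(\tau)=\sum_{B\in\nu}\sigma_{\operatorname{ct}B}(\tau(B))-\sum_{t\le j}|\lambda^t|_x .$$
Here $\tau$ runs over the fillings of $\nu$ by integers $\ge j$ with weakly increasing rows and columns. The maximum exists because each $\sigma_v$ takes finitely many values.

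**Lemma 7.** *If $f_y\lambda$ is defined and $\varepsilon=\max\sigma_y$, then $\Theta_j^{f_y\lambda}=A_{y,\varepsilon}\Theta_j^\lambda$.*

*Proof.* Write $\Theta$ and $\Theta'$ for the old and new functions. Condition (c) follows by deleting a box from an optimal filling of $\nu^+$, since $\sigma'_y\le\varepsilon+1$.

If $j>t^*$, then (6) and (7) give $V'=V+d_y(\nu)$, so (a) and (b) hold. Assume $j\le t^*$. For a filling $\tau$, let $\rho\subseteq\nu$ be the partition occupied by the entries $\le t^*$. By (6) and (7),
$$V'(\tau)=V(\tau)+d_y(\nu)-d_y(\rho).$$

(a) Choose $\tau$ maximising $V$. If $d_y(\rho)\le0$ we are done. Otherwise $\rho$ has a removable box of content $y$. Raise its entry to $t^*+1$. The filling remains valid. The contribution of this box to $V'$ rises from at most $\varepsilon$ to $\varepsilon+1$, which proves (a).

(b) Choose $\tau$ maximising $V'$. If $d_y(\rho)\ge0$ we are done. Otherwise $\rho$ has an addable box $B$ of content $y$.

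If $B\in\nu$, lower its entry to $t^*$. The filling remains valid, and $V$ increases by at least $1$ because $t^*$ is the largest maximiser. Hence $V'(\tau)=V(\tau)+1+d_y(\nu)\le\Theta(\nu)+d_y(\nu)$.

If $B\notin\nu$, then $B$ is addable to $\nu$, so $V'(\tau)=V(\tau)$. Giving $B$ the entry $t^*$ extends $\tau$ to $\nu^+$. Hence $V'(\tau)\le\Theta(\nu^+)-\varepsilon$. ∎

For a given $\nu$, only finitely many of the operations $f_y$ making up $\tilde f_i$ affect $\Theta_j(\nu)$. Therefore $\Theta_j^{\tilde f_i\lambda}=\mathcal A_{i,\varepsilon_i(\lambda)}\Theta_j^\lambda$.

Write $\lambda=\tilde f_{i_p}\cdots\tilde f_{i_1}u$ with $u$ of highest weight. Let $\epsilon_a$ be the value of $\varepsilon_{i_a}$ just before the $a$-th step. Then
$$\Theta_j^\lambda=\mathcal A\,\Theta_j^u,\qquad \mathcal A=\mathcal A_{i_p,\epsilon_p}\cdots\mathcal A_{i_1,\epsilon_1}.\tag{9}$$
A crystal isomorphism preserves the $i_a$ and the $\epsilon_a$. Moreover $\Theta^u_{-\infty}=0$, since $\sigma^u_y(t)\le0$ with equality for $t\ll0$. So equivalent multipartitions have the same $\Theta_{-\infty}$.

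Rotating $\pi$ by $180^\circ$ shows that $\Gamma_{k,L}(y)$ is the value of $\Theta_{-\infty}$ on the rectangle $(L^k)$ of charge $y+k-L$. Also, $\sigma_y(\infty)$ is the number of surviving letters $R$ minus the number of surviving letters $A$, which can be read from the crystal graph. We conclude:
$$\text{equivalent multipartitions have the same }\Gamma_{k,L}(y)\text{ and }\sigma_y(\infty).\tag{10}$$

## 4. Proof of Theorem 1

### 4.1 Chains

A *chain* is a set of holes, at most one in each layer, whose positions weakly increase with the layer.

**Lemma 8.** *Let $W=[y+1-L,\,y+k]$, and let $J$ be a finite interval of layers outside which each $\chi_j$ is constant on $W$. Then*
$$\Gamma_{k,L}(y)=\max_U\sum_{j\in J}\Bigl(|U_j|-\sum_{a=1}^k\chi_j(y+a)\Bigr),$$
*where $U$ runs over the unions of $k$ chains in $J\times W$ and $U_j$ is the part of $U$ in layer $j$.*

*Proof.* Given $\pi$, put $p_a(j)=y+a-\#\{b:\pi_{ab}\ge j\}$. This is a bijection onto the families $p_1<\dots<p_k$ of weakly increasing maps $\mathbb Z\to W$ with $p_a(j)=y+a$ for $j\gg0$ and $p_a(j)=y+a-L$ for $j\ll0$. Telescoping with (6) gives
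$$\sum_{a,b}\sigma_{y+a-b}(\pi_{ab})=\sum_{j\in J}\sum_{a}\bigl(\chi_j(p_a(j))-\chi_j(y+a)\bigr).$$
The holes on each $p_a$ form a chain. This proves "$\le$".

Conversely, extend $k$ given chains to weakly increasing maps $J\to W$. Sort them pointwise, so that $p_1\le\dots\le p_k$. Put
$$p'_a=\max_{i\le a}(p_i+a-i),\qquad p''_a=\min(p'_a,\,y+a).$$
Both families are strictly increasing in $a$ and weakly increasing in $j$, and $p''_a$ takes values in $W$.

Fix a layer. Induction on $a$ gives $[p_a,p'_a]\subseteq\{p'_1,\dots,p'_a\}$. The indices with $p'_a>y+a$ form a final segment $a\ge a_0$, and the corresponding $p''_a$ fill $[y+a_0,y+k]$. So the $p''_a$ cover every $p'_a$ that lies in $W$, and hence every $p_a$. Extend the $p''_a$ outside $J$ by the required boundary values. This proves "$\ge$". ∎

### 4.2 Evaluation on FLOTW multipartitions

By (10) we may assume $\lambda=\mu$. Write $h^j_k=h_k(\mu^j)$. After conjugating, (F1) says that $h_k^j\le h_k^{j+1}$ for all $j$ and $k$. Put
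$$t_k(v)=\max\{j:h^j_k\le v\}.$$
For fixed $v$, this tends to $-\infty$ as $k\to\infty$.

Let $m_k(v)$ be the number of rows of $\mu$ of length $k$ whose last box has residue $v$. It counts the layers with $h^j_k\le v$ and $h^j_{k+1}>v+1$. So
$$m_k(v)=t_k(v)-t_{k+1}(v+1).\tag{11}$$

Put $x=y+k$, and let $q_j(v)$ be the number of holes $\le v$ in layer $j$. Take $J$ in Lemma 8 large enough to contain every layer that has a box of content $y$.

**Upper bound.** Clearly $|U_j|\le\min(k,q_j(x))$. So the $j$-th summand in Lemma 8 is at most
$$\min(k,q_j(x))-q_j(x)+q_j(y)=\#\{i\ge1:h^j_i\le y\}-\#\{i>k:h^j_i\le y+k\}.$$
By (5), the first count is $|\mu^j|_y+\max(0,y-r_j)$. The second is $\max(0,y-r_j)$ plus the number of boxes of content $y+k$ in columns $>k$. The difference is the number of boxes of $\mu^j$ with content $y$ and arm $<k$. Summing over $j$ gives "$\le$" in (1).

**Lower bound.** It suffices to construct $k$ chains in $W$ that together contain $\min(k,q_j(x))$ holes of every layer $j$.

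Let $D_i$ be the number of rows of $\mu$ of length $i$. Any $D_i+1$ consecutive integers contain a zero of $m_i$. This follows by counting if $D_i<e$, and from (F2) otherwise.

For $1\le a\le k$ put $g(a,0)=x$. For $b\ge1$ let $g(a,b)$ be the largest integer $g$ such that
$$g\le g(a,b-1),\qquad g<g(a+1,b)\ \text{ if }a<k,\qquad m_{a+b-1}(g-1)=0.$$
Induction on $b+k-a$ gives
$$g(a,b)\ \ge\ x-(k-a)-\sum_{a'=a}^{k}\sum_{b'=1}^{b}D_{a'+b'-1}.$$
Each $D_i$ occurs at most $i$ times in this sum, and $\sum_i iD_i=|\mu|$. So $g(a,b)\ge y+1-|\mu|$, and all $g(a,b)$ lie in $W$.

Define the $a$-th chain as follows. For each $b\ge1$, with $i=a+b-1$, take all $i$-th holes $h_i^j$ that lie in $[g(a,b),\,g(a,b-1)]$. By (11), $t_i(g(a,b)-1)=t_{i+1}(g(a,b))$. So these holes occupy exactly the layers
$$t_{i+1}(g(a,b))<j\le t_i(g(a,b-1)).$$
As $b$ increases, these intervals tile $(-\infty,t_a(x)]$ from the top down, and the positions weakly decrease. We obtain a chain with one hole in each layer $j\le t_a(x)$.

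The chains are disjoint. Indeed, if $a<a'$ and $a+b=a'+b'$ with $b'\ge1$, then $g(a,b-1)\le g(a,b')<g(a',b')$. Layer $j$ therefore contains $\#\{a\le k:h_a^j\le x\}=\min(k,q_j(x))$ of their holes. This proves (1).

### 4.3 Reconstruction

By (1), $N(y)$ is the number of boxes of $\mu$ of residue $y$. Summing (6) over all layers gives (2).

A box of residue $y$ and arm $\ge k-1$ either starts a row of length $\ge k$, or follows a box of residue $y-1$ and arm $\ge k$. This gives (3).

For (4), put $v=r_c+k-a$. The box $(a,k)$ lies in $\mu^c$ if and only if $h^c_k\le v$, that is, $c\le t_k(v)$. By (5),
$$\eta_k(r_c-a+1)=\#\{j:h_k^j\le v<r_j+k\}=\#\{j\le t_k(v):r_j>r_c-a\}.$$
Since $j=c$ satisfies $r_j>r_c-a$, this is at least $\#\{j\le c:r_j>r_c-a\}$ exactly when $c\le t_k(v)$. ∎

## 5. Proof of Theorem 2

The plan is to compute the operator $\mathcal A$ of (9) directly from $\mu$.

An *array* is a family of integers $z_k(v)$, for $k\ge1$ and $v\in\mathbb Z$, with $z_k=0$ for large $k$. For an array put
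$$N(v)=\sum_kz_k(v),\qquad \eta_k(v)=z_k(v+k-1),\qquad m_k(v)=z_k(v)-z_{k+1}(v+1),$$
$$\omega_y(k)=\sum_{i\ge k}\bigl(m_i(y)-m_i(y-1)\bigr).$$
In the array of $\mu$, $z_k(v)$ is the number of boxes of residue $v$ in the $k$-th columns of $\mu^1,\dots,\mu^l$. For this array, $N$, $\eta_k$ and $m_k$ have their earlier meanings.

The next lemma is the known multisegment form of the crystal rule. We include a proof.

**Lemma 9.** *Let $\mu$ be FLOTW, with $\tilde f_i\mu\ne0$, and let $y\equiv i$. Then $\varepsilon_i(\mu)=\max_k\omega_y(k)$. Moreover $\tilde f_i$ adds a box in column $k^*$, where $k^*$ is the smallest maximiser of $\omega_y$.*

*Proof.* For $k\ge0$, let $I_k$ be the interval of layers having exactly $k$ holes $\le y$. On $I_k$, the position $y+1$ is a bead exactly when $j>t_{k+1}(y+1)$. The position $y$ is a bead exactly when $k=0$ or $j\le t_k(y-1)$.

So $d_y(\mu^j)$ weakly increases with $j$ on each $I_k$. For $k\ge1$ we have $I_k=(t_{k+1}(y),t_k(y)]$, and by (11) the sum of $d_y(\mu^j)$ over $I_k$ is $m_k(y)-m_k(y-1)$. Hence $\sigma_y(t_k(y))=\omega_y(k)$.

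Let $t^*$ be the largest maximiser of $\sigma_y$, and define $k^*$ by $t^*+1\in I_{k^*-1}$. Since $d_y(\mu^{t^*})\ge0>d_y(\mu^{t^*+1})$, the layer $t^*+1$ is the lowest in its interval. Thus $t^*=t_{k^*}(y)$, and $t_k(y)>t^*$ for $k<k^*$. So $k^*$ is the smallest maximiser of $\omega_y$, and the maximum is $\varepsilon_i(\mu)$. The bead $y$ of layer $t^*+1$ has $k^*-1$ holes to its left, so the new box is in column $k^*$. ∎

Let $\kappa\subseteq\nu$ be partitions of the same charge, and let $T$ be a semistandard tableau of shape $\nu/\kappa$. Put
$$V(T)=\sum_vN(v)d_v(\kappa)+\sum_{B\in\nu/\kappa}\bigl(\eta_{T(B)}(\operatorname{ct}B)-\eta_{T(B)}(\operatorname{ct}B+1)\bigr).$$
Let $K_z(\kappa,\nu)=\max_TV(T)$, and set $K_z=-\infty$ on all other pairs.

**Lemma 10.** *Let $z$ be any array, let $\varepsilon=\max_k\omega_y(k)$, and let $k^*$ be the smallest maximiser. Let $z'$ be obtained by increasing $z_{k^*}(y)$ by $1$. Then $K_{z'}(\cdot,\nu)=A_{y,\varepsilon}K_z(\cdot,\nu)$.*

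*Proof.* Let $\rho^k$ consist of $\kappa$ and the boxes with entries $\le k$. Encode $T$ by the walks $k\mapsto h_b(\rho^k)+k$, for $b\ge1$. They start at the holes of $\kappa$ and never meet. At step $k$, from time $k-1$ to time $k$, each walk either *jumps* by $+1$ or *pauses*. Tableaux correspond bijectively to such families in which the $b$-th walk eventually equals $h_b(\nu)+k$.

A pause at site $v$ at step $k$ is a box with entry $k$ and content $v-k$. It contributes $z_k(v-1)-z_k(v)$ to $V$. Hence
$$V'(T)=V(T)+d_y(\kappa)+[\text{pause at }y+1\text{ at step }k^*]-[\text{pause at }y\text{ at step }k^*].\tag{12}$$

We use two modifications of a single walk. Each is allowed provided that it creates no collision, and neither changes $\nu$.

**(M1)** Move the jump from $y$ to $y+1$ from step $k$ to step $k'$, keeping the other jumps fixed. This changes $V$ by $\omega_y(k')-\omega_y(k)$. Indeed, for $k'=k+1$ the change is
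$$z_k(y-1)-z_k(y)-z_{k+1}(y)+z_{k+1}(y+1)=m_k(y-1)-m_k(y).$$

**(M2)** Suppose a walk starts at $y+1$ and pauses at steps $1,\dots,k$. Let it instead start at $y$ and make its first jump at step $k$. This replaces $\kappa$ by $\kappa^+$ and changes $V$ by $\omega_y(k)$. Indeed, by (6) the change for $k=1$ is
$$2N(y)-N(y-1)-N(y+1)-z_1(y)+z_1(y+1)=\omega_y(1),$$
and the general case follows from (M1).

We now check (a), (b) and (c). Each is trivial if the optimal tableau required below does not exist.

(a) Choose $T$ maximising $V$. By (12) we are done unless, at step $k^*$, a walk pauses at $y$ and none pauses at $y+1$. In that case $y+1$ is vacant from time $k^*$ until this walk jumps into it. Advance that jump to step $k^*$. By (M1), $V$ does not decrease, and both brackets in (12) now vanish.

(b) Choose $T$ maximising $V'$. By (12) we are done unless, at step $k^*$, a walk pauses at $y+1$ and none pauses at $y$. Then $y$ is vacant at all times $<k^*$ at which this walk is at $y+1$. Otherwise the walk at $y$ would be blocked, and would pause at step $k^*$.

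If our walk arrived at $y+1$ at a step $k<k^*$, delay that jump to step $k^*$. This increases $V$ by at least $1$, because $k^*$ is the smallest maximiser. So $V'(T)\le K_z(\kappa,\nu)+d_y(\kappa)$.

If our walk started at $y+1$, then $d_y(\kappa)=-1$ and $V'(T)=V(T)$. Applying (M2) with $k=k^*$ gives $V'(T)\le K_z(\kappa^+,\nu)-\varepsilon$.

(c) Choose a tableau of shape $\nu/\kappa^+$ maximising $V'$. One walk starts at $y$, and $y+1$ is vacant until it jumps, say at step $k$. Undo (M2). This lowers $V'$ by
$$\omega'_y(k)=\omega_y(k)+[k\le k^*]+[k<k^*]\le\varepsilon+1.\qquad∎$$

Write $K_\mu$ for $K_z$ when $z$ is the array of $\mu$. By Lemma 9, $\tilde f_i$ increases $z_{k^*}(y)$ by $1$ for every $y\equiv i$. The function $\omega_y$ involves only the entries at $y-1$, $y$ and $y+1$, so these changes do not interfere. Only finitely many of them affect a given value of $K$. Lemma 10 therefore gives
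$$K_\mu(\cdot,\nu)=\mathcal A\,K_\emptyset(\cdot,\nu),$$
with the same $\mathcal A$ as in (9), and $p=|\mu|$.

Let $\emptyset_x$ be the empty partition of charge $x$. By (8) there are constants $c_\kappa$, indexed by some partitions $\kappa$ inside the $p\times p$ square, such that
$$(\mathcal AF)(\emptyset_x)=\max_\kappa\bigl(c_\kappa+F(\kappa)\bigr)\quad\text{for all }F.$$
Since $K_\emptyset(\kappa,\nu)=0$ for $\kappa\subseteq\nu$, we get $K_\mu(\emptyset_x,\nu)=\max_{\kappa\subseteq\nu}c_\kappa$. Since $\sigma^u\le0$, we also have $\Theta^u_j(\nu)\le\Theta^u_j(\kappa)$ for $\kappa\subseteq\nu$. Hence (9) gives
$$\Theta^\lambda_j(\emptyset_x)=\max_\kappa\bigl(c_\kappa+\Theta^u_j(\kappa)\bigr)=\max_\nu\bigl(K_\mu(\emptyset_x,\nu)+\Theta_j^u(\nu)\bigr),$$
and the last maximum is attained inside the square. Substituting the definitions yields
$$-\sum_{t\le j}|\lambda^t|_x=-N(x)+E_x(j)-\sum_{t\le j}|u^t|_x.$$
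Subtracting the case $j=c$ from the case $j=c-1$ gives the formula of Theorem 2. Finally, boxes with $T(B)>|\mu|$ contribute at most $0$ to $E_x(j)$ and can be deleted. ∎

## 6. Proof of Theorem 3

Consider one $R$-matrix, on layers $y,y+1$, with unmatched word $)^\alpha(^\gamma$. Put $\Delta=s_y-s_{y+1}=\alpha-\gamma$. The function $\beta_y(0,\cdot)$ starts at $0$, rises by $1$ at each ")", falls by $1$ at each "(", and ends at $\Delta$. Its maximum is $\alpha$. Since $\beta_y(m,+\infty)=\beta_y(m+1,-\infty)$, the function $\beta_y$ changes by finitely many unit steps between any two points of $\mathbb Z^2$.

Let $\phi(x)$ be the net number of holes at positions $\le x$ that move from layer $y+1$ to layer $y$.

If $\Delta>0$, the last $\Delta$ unmatched ")" move. So
$$\phi(x)=\max\bigl(\gamma,\ \max_{v\le x}\beta_y(0,v)\bigr)-\gamma.$$
If $\Delta<0$, the first $|\Delta|$ unmatched "(" move. So
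$$\phi(x)=\max\bigl(\alpha+\Delta,\ \max_{v\ge x}\beta_y(0,v)\bigr)-\alpha.$$

Give $\mathbb Z^2$ the lexicographic order in the first case and the reverse order in the second. Put $M(t)=\max_{t'\le t}\beta_y(t')$. Write $\doteq$ for equality up to an additive constant independent of the point of $\mathbb Z^2$. In both cases,
$$M(m,x)\doteq m\Delta+\phi(x),\qquad \beta'_j\doteq\beta_j-C(j,y)M.\tag{13}$$

For $\nu$ of charge $j$, put
$$Z(\nu;t)=\sup_\pi\sum_{B\in\nu}\beta_{\operatorname{ct}B}(\pi(B))\in\mathbb Z\cup\{+\infty\},$$
where $\pi$ runs over the weakly decreasing fillings by elements $\le t$.

**Lemma 11.** *Suppose $\nu$ has no removable box of content $y$. Let $\hat\nu=\nu^+$ if this exists, and $\hat\nu=\nu$ otherwise. Then*
$$Z'(\nu;t)+[j=y]M(t)\doteq Z(\hat\nu;t).$$

*Proof.* For $t^-\le t^+$ we claim that
$$\max_{[t^-,t^+]}(\beta_y-2M)=\max_{[t^-,t^+]}\beta_y-M(t^-)-M(t^+).\tag{14}$$
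This is clear if $M(t^-)=M(t^+)$. Otherwise the right side equals $-M(t^-)$. On the interval we have $\beta_y-2M\le-M\le-M(t^-)$, with equality just before $\beta_y$ first exceeds $M(t^-)$. This proves (14).

Fix the entries of $\pi$ in the boxes of content other than $y$. The entries of the boxes of content $y$, numbered from the north-west, then range independently over intervals $[t_i^-,t_i^+]$. Here $t_i^+$ is the smallest entry among the upper and left neighbours, or $t$ if there are none. Likewise $t_i^-$ is the largest entry among the lower and right neighbours. At least one of the latter exists, because the box is not removable.

By (13), the left side of the lemma gains a term $M(\pi(B))$ for each box $B$ of content $y\pm1$. It also gains $M(t)$ if $j=y$. By (14), optimising over the boxes of content $y$ loses the terms $M(t_i^-)$ and $M(t_i^+)$.

The two boxes between consecutive boxes of content $y$ carry the entries $t_i^-$ and $t_{i+1}^+$. The first upper endpoint and the last lower endpoint account for one further term each. So if $\hat\nu=\nu$, the gains and losses cancel exactly. If $\hat\nu=\nu^+$, one term $M(t')$ remains, where $t'$ is the upper bound for the entry of the new box. This term is the optimal contribution of that box. Taking the supremum over the fixed entries proves the lemma. ∎

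Now consider a descending or ascending sequence $R_{c_1},\dots,R_{c_p}$. Follow each initial position through the transpositions as a strand. A strand keeps its charge, so two strands cross at most once.

Fix $j$. Let $\nu^{(i)}$ be the partition whose holes are the positions, after step $i$, of the strands that end above $j$. Thus $\nu^{(p)}=\emptyset_j$ and $\nu^{(0)}=\nu_j$.

The partition $\nu^{(i)}$ has no removable box of content $\equiv c_i\pmod l$. Such a box would force two strands that have just crossed to cross again. So $\nu^{(i-1)}$ is obtained from $\nu^{(i)}$ by adding all addable boxes with those contents.

Apply Lemma 11 to each of the finitely many relevant $R$-matrices in each step, and telescope. By (13), $Z(\nu_j;(0,x))$ is finite. Up to a constant, it equals the net number of holes at positions $\le x$ moved from layer $j+1$ to layer $j$ during the whole sequence. Taking differences in $x$ and in $j$ gives the formula for $\tilde\chi_j(x)$.

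For the bound on $m$, consider the descending case; the other is symmetric. Suppose a value $m_0<0$ is not used as a first coordinate, but smaller values are. We may add any integer $\le1$ to all those smaller first coordinates. The sum is an affine function of this shift and is bounded above, so the shift $+1$ does not decrease it. Repeating this gives $|m|\le|\nu_j|$.

Finally, $R$-matrices are the Weyl group reflections of the dual crystal [GL, §2.3], so they satisfy the Coxeter relations. Thus the $R_c$ define an action of the affine symmetric group. Moreover $R_c$ acts trivially when $s_c=s_{c+1}$.

Let a composition $R$ take the charge $s$ to $\tilde s$. Let $G$ and $\tilde G$ be descending sequences sorting $s$ and $\tilde s$ to the unique weakly increasing charge $(s^0_j)_{j\in\mathbb Z}$ in their orbit. The stabiliser of $s^0$ is generated by the simple reflections that fix it. So $\tilde GRG^{-1}$ acts trivially, and $R=\tilde G^{-1}G$ with $\tilde G^{-1}$ ascending. ∎

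## 7. Proofs of the corollaries

**Corollary 4.** The depth of $\lambda$ is $|\lambda|-|u|=|\mu|$. By Theorem 1 this equals $\sum_{y=0}^{e-1}N(y)$. ∎

**Corollary 5.** For $l=1$ and charge $0$, the component of $\emptyset$ consists of the $e$-regular partitions. The Mullineux involution is the bijection of this component that fixes $\emptyset$ and satisfies $\mathsf M\tilde f_i=\tilde f_{-i}\mathsf M$ [FK, Br].

Let $\nu^{\mathsf t}$ carry the negative of the charge of $\nu$. The map $\nu\mapsto\nu^{\mathsf t}$ negates contents, so it conjugates $\mathcal A_{i,\varepsilon}$ to $\mathcal A_{-i,\varepsilon}$. By (9), $\Theta^{\mathsf M\lambda}_{-\infty}(\nu)=\Theta^\lambda_{-\infty}(\nu^{\mathsf t})$.

By Theorem 1, the number of boxes of $\mathsf M\lambda$ with residue $-i$ and arm $<k$ is therefore
$$\max_\pi\sum_{a=1}^k\sum_{b=1}^n\sigma^\lambda_{i+b-a}(\pi_{ab}).$$
Now $\sigma^\lambda_v(t)=S(v+e(1-t))$. Substitute $\theta_{ab}=1-\pi_{ab}$ and sum over $i$. The number of boxes with arm $<k$ equals the number of boxes in the first $k$ columns. ∎

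**Corollary 6.** We use three classical facts [Fu, Gr].

* Two words are Knuth equivalent if and only if they have the same insertion tableau $P$.
* The number of entries $\le x$ in the first $k$ rows of $P$ is the largest size of a union of $k$ weakly increasing subsequences in the letters $\le x$.
* The word $\Omega$ is central modulo Knuth relations on the alphabet $W$, and multiplying by it adds a full column to $P$.

Let $w=\min W-1$, and let $c(v)$ be the number of letters $v$ in the $W$-word. Weakly increasing subsequences of this word are exactly chains. Let $y\ge w$ and $y+k\in W$. By Lemma 8, the number of entries $\le y+k$ in the first $k$ rows of $P$ is
$$\Gamma_{k,y-w}(y)+c(y+1)+\dots+c(y+k).$$
These numbers determine $P$. By (6), we also have $c(y)-c(y+1)=\sigma_y(\infty)$ for $y,y+1\in W$.

Multiplying by $\Omega$ raises every $c(v)$ by $1$ and the displayed number by $k$. So the class of the word modulo Knuth relations and $\Omega$ determines, and is determined by, these numbers $\Gamma_{k,y-w}(y)$ and $\sigma_y(\infty)$.

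By (10), equivalent multipartitions give the same class. Conversely, since $|W|\ge2n+e$, the class determines $\sigma_y(\infty)$ and $\Gamma_{k,y-w}(y)$ for all $k\le n$ and $w+n\le y<w+n+e$. These $y$ cover all residues and satisfy $y-w\ge n$. By Theorem 1, the class determines $(\mu,r)$. ∎
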